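\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\Frob{\operatorname{Frob}}
\def\Li{\operatorname{Li}}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\pico{\pi_{E_1,E_2}^{\mathrm{coprime}}}
\def\Cco{C_{E_1,E_2}^{\mathrm{coprime}}}
\def\Cgen{C^{\mathrm{coprime}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
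\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp Moments for Coprime Reductions]{Sharp Moments and an Almost-All Theorem for Coprime Reductions of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamakiotes, Lee, Mayle, and Wang conjectured a density for the primes $p$ at which two elliptic curves over $\Q$ have reductions of coprime order. They showed that the moments of this constant about its generic value tend to zero over pairs of height at most $T^6$. We prove that each moment is asymptotic to an explicit multiple of $T^{-2}$, with a power-saving error term. We then prove, unconditionally, that the conjectured density describes the primes $p\le x$ for almost all pairs when $T=x^\theta$ and $\theta>7/38$. This range includes families of fewer than $x$ curves, and one of the two curves may be held fixed. We also correct the closed formula for the constant of a Serre pair.
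\end{abstract}

\maketitle

\section{Introduction}

Two random integers are coprime with probability $6/\pi^2$. To prove this, one multiplies the local densities at small primes and then shows that a large prime seldom divides both integers. Hamakiotes, Lee, Mayle, and Wang \cite{HLMW} recently posed the corresponding problem for the orders of reductions of elliptic curves. For elliptic curves $E_1,E_2$ over $\Q$ with conductors $N_{E_1},N_{E_2}$, let
\[
\pico(x)\coloneqq\#\{p\le x: p\nmid N_{E_1}N_{E_2},\ \gcd(\#E_1(\F_p),\#E_2(\F_p))=1\}.
\]
We call $(E_1,E_2)$ \emph{admissible} if neither curve has complex multiplication (CM) and the curves are not isogenous over $\Qbar$. The local densities give a constant $\Cco\in[0,1]$, whose definition is recalled in Section~\ref{S:Prelims}.

\begin{conjecture}[{\cite[Conjecture 2]{HLMW}}]\label{Conj}
If $(E_1,E_2)$ is admissible, then $\pico(x)/\pi(x)\to\Cco$ as $x\to\infty$.
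\end{conjecture}

Let $\cF(T)$ be the set of elliptic curves $y^2=x^3+ax+b$ with $a,b\in\Z$, $|a|\le T^2$, $|b|\le T^3$, and with no prime $q$ such that $q^4\mid a$ and $q^6\mid b$. Let $\cE(T)=\cF(T)\times\cF(T)$, and let $\cE^*(T)$ be the subset of admissible pairs. The main theorem of \cite[Theorem 4]{HLMW} states that, for every positive integer $t$,
\begin{equation}\label{E:old}
\frac1{|\cE(T)|}\sum_{(E_1,E_2)\in\cE(T)}|\Cco-\Cgen|^t\to0,
\end{equation}
where inadmissible pairs are assigned the value $\limsup_{x}\pico(x)/\pi(x)$ and
\[
\Cgen\coloneqq\prod_\ell\left(1-\frac{(\ell+2)(\ell^2-\ell-1)}{(\ell-1)^3(\ell+1)^2}\right)\approx0.39606 .
\]
This is an analogue of the results of Jones \cite{JonesAvg} on the Lang--Trotter, Koblitz, and cyclicity constants. The proof relies on Jones's bound for the number of non-Serre pairs \cite{JonesPairs}, which saves a factor $T/(\log T)^{O(1)}$. The statement \eqref{E:old} concerns only the conjectural constants, and it leaves two things open.

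\begin{question}\label{Q}
What is the true size of the moments in \eqref{E:old}? Do the constants describe the actual number of primes of coprime reduction for most pairs?
\end{question}

Our main theorem settles the first part. Let $\alpha$ and $\beta$ be the real roots of $X^3+X-1$ and $X^3-X-1$, respectively, and put
\[
V\coloneqq\frac43(\alpha+\beta)+2\log\frac\beta\alpha,\qquad \kappa\coloneqq\frac{V\zeta(10)}{2\zeta(6)}\approx1.969 .
\]

\begin{theorem}\label{T:moments}
For every real $t\ge1$ and every $\eps>0$,
\[
\frac1{|\cE^*(T)|}\sum_{(E_1,E_2)\in\cE^*(T)}|\Cco-\Cgen|^t=\frac{\kappa}{T^2}\left(\frac25\,\Cgen\right)^t+O_{t,\eps}\big(T^{-12/5+\eps}\big).
\]
The left-hand side of \eqref{E:old} has exact order $T^{-2}$. More generally, for every Lipschitz function $\phi$ on $[0,1]$, the mean of $\phi(\Cco)$ over $\cE^*(T)$ is
\[
\phi(\Cgen)+\frac{\kappa}{T^2}\Big(\phi\big(\tfrac35\Cgen\big)-\phi(\Cgen)\Big)+O_{\phi,\eps}\big(T^{-12/5+\eps}\big).
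\]
\end{theorem}

The main term comes from pairs in which one curve has a rational point of order $2$. The size of the exceptional sets for a single curve was studied by Duke \cite{Duke} and Grant \cite{Grant}, and the constant $V$ appears in Grant's work. For pairs, we must also show that interactions between the division fields of the two curves are rarer than rational $2$-torsion.

Our second theorem answers the second part of Question~\ref{Q}.

\begin{theorem}\label{T:almostall}
Fix $\theta>7/38$ and $t>0$, and put $T=x^\theta$. The following hold as $x\to\infty$.
\begin{enumerate}
\item We have
\[
\frac1{|\cE^*(T)|}\sum_{(E_1,E_2)\in\cE^*(T)}\left|\frac{\pico(x)}{\pi(x)}-\Cco\right|^t\to0 .
\]
\item For every fixed non-CM elliptic curve $E_1/\Q$, we have
\[
\frac1{|\cF(T)|}\sum_{\substack{E_2\in\cF(T)\\ (E_1,E_2)\text{ admissible}}}\left|\frac{\pico(x)}{\pi(x)}-\Cco\right|^t\to0 .
\]
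\end{enumerate}
Under the Generalized Riemann Hypothesis (GRH) for Dedekind zeta functions, both statements hold for $\theta>3/20$.
\end{theorem}

Together, the two theorems show that \eqref{E:old} remains true when $\Cco$ is replaced by the observed proportion $\pico(x)/\pi(x)$.

Averages of this kind have a long history. Banks and Shparlinski \cite{BS} treated cyclicity and divisibility, and Balog, Cojocaru, and David \cite{BCD} treated the Koblitz conjecture; see also \cite{GHLW}. The boxes in \cite{BS,BCD} contain more than $x$ curves, which is enough to fill out the $j$-line modulo a prime $p\le x$. In Theorem~\ref{T:almostall}, the family $\cF(T)$ may have only $x^{35/38+\eps}$ members, or $x^{3/4+\eps}$ under GRH.

Two observations make this possible. First, $\#E_1(\F_p)$ has boundedly many prime factors larger than $x^\lambda$, for fixed $\lambda>0$. So it is enough to show that no single large prime divides $\#E_2(\F_p)$ for a positive proportion of the curves $E_2$. Second, that divisibility is invariant under isogeny, so the family can be enlarged by isogenies of small degree modulo $p$. We control the resulting coincidences through heights of modular polynomials, which have been used to study isogenous reductions of a fixed pair in \cite{Charles,ALWX}.

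\begin{remark}
We do not prove Conjecture~\ref{Conj} for any individual pair, since the family in Theorem~\ref{T:almostall} grows with $x$. We have no reason to think that the exponents $7/38$ and $3/20$ are optimal.
\end{remark}

Finally, the closed formula for Serre pairs in \cite[Theorem 32]{HLMW}, on which the proof of \eqref{E:old} is based, needs a correction. For a squarefree integer $D$, set
\[
h(D)\coloneqq\prod_{\ell\mid D}\frac{2\ell+1}{\ell^5-\ell^4-3\ell^3+\ell^2+4\ell+1}\quad\text{if } D\equiv1 \pmod 4,\qquad h(D)\coloneqq0\quad\text{otherwise}.
\]
Given a pair with discriminants $\Delta_1,\Delta_2$, we write $D_1,D_2,D_3$ for the squarefree parts of $\Delta_1,\Delta_2,\Delta_1\Delta_2$, taken with their signs.

\begin{theorem}\label{T:Serre}
If $(E_1,E_2)$ is a Serre pair, then
\begin{equation}\label{E:formula}
\Cco=\Cgen\left(1+\tfrac25h(D_1)+\tfrac25h(D_2)-\tfrac15h(D_3)\right).
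\end{equation}
Consequently,
\[
\frac{508}{515}\,\Cgen\le\Cco\le\frac{1150648}{1118065}\,\Cgen .
\]
\end{theorem}

The upper bound agrees with \cite[Theorem 5]{HLMW}. The lower bound stated there fails for the pair in Example~\ref{Ex}, and the numerical data of \cite{HLMW} for that pair agree with \eqref{E:formula}.

Section~\ref{S:Prelims} collects the results that we quote. In Section~\ref{S:Constant}, we compute the constant for a class of pairs that includes Serre pairs, and prove Theorem~\ref{T:Serre}. Section~\ref{S:Counting} counts exceptional curves, and Section~\ref{S:Moments} deduces Theorem~\ref{T:moments}. Section~\ref{S:Large} deals with large common prime factors, and Section~\ref{S:AlmostAll} completes the proof of Theorem~\ref{T:almostall}. The numerical example is in Section~\ref{S:Example}.

\section{Preliminaries}\label{S:Prelims}

The letters $\ell,p,q$ denote primes. Implied constants may depend on $\eps$, on $\theta$, and on other parameters declared to be fixed. For $E\colon y^2=x^3+ax+b$, we put $n_E=4a^3+27b^2$, so that $\Delta_E=-16n_E$ and $j(E)=6912a^3/n_E$. A curve $E\in\cF(T)$ has good reduction at $p\ge5$ exactly when $p\nmid n_E$. If $E$ is non-CM, then $ab\neq0$.

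\subsection{Galois Representations}

Let $\rho_{E,m}$ be the mod $m$ representation of $E$. For a pair $(E_1,E_2)$, let $G(m)$ be the image of $\rho_{E_1,m}\times\rho_{E_2,m}$. It lies in $\Delta(\Z/m\Z)$, where
\[
\Delta(R)\coloneqq\{(M_1,M_2)\in\GL_2(R)^2:\det M_1=\det M_2\}.
\]
The pair is a \emph{Serre pair} if its adelic image has index $4$ in $\Delta(\widehat\Z)$. We use the following facts.

\begin{enumerate}
\item[(G1)] The transvections form one conjugacy class of $\GL_2(\F_\ell)$ and generate $\SL_2(\F_\ell)$. A subgroup of order divisible by $\ell$ is reducible or contains $\SL_2(\F_\ell)$ \cite[Proposition 15]{Serre72}.
\item[(G2)] The sign character of $\GL_2(\F_2)\simeq S_3$ cuts out $\Q(\sqrt{\Delta_E})$, and $\Q(E[3])$ contains $\Q(\zeta_3,\Delta_E^{1/3})$ \cite[\S5.3]{Serre72}.
\item[(G3)] By Tate's uniformization, if $q\ne\ell$, $\ell$ is odd, $v_q(j(E))<0$, and $\ell\nmid v_q(j(E))$, then the inertia group at $q$ contains a transvection of $E[\ell]$. If $q\nmid6m$ and $q\parallel n_E$, then inertia acts on $E[m]$ through the group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis.
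\item[(G4)] A Galois-stable cyclic subgroup of $E(\Qbar)$ has order at most $163$, and only finitely many $j$-invariants admit one of prime order outside $\{2,3,5,7,13\}$ \cite{Mazur,Kenku}. The kernel of a $\Qbar$-isogeny between non-CM curves over $\Q$ is Galois-stable, so a cyclic isogeny of this kind has degree at most $163$.
\item[(G5)] There are absolute constants $c,\gamma$ such that, for $T\ge2$ and $\ell>c(\log T)^\gamma$, the representation $\rho_{E,\ell}$ is surjective for all non-CM $E\in\cF(T)$, and $G(\ell)=\Delta(\F_\ell)$ for all pairs in $\cE^*(T)$ \cite{MW}; see also \cite{Lombardo}.
\end{enumerate}

\subsection{The Coprimality Constant}

For $p\nmid\ell N_E$, we have $\ell\mid\#E(\F_p)$ if and only if $\rho_{E,\ell}(\Frob_p)$ has eigenvalue $1$. Let $P(y)=\prod_{\ell\le y}\ell$. Let $C_{E_1,E_2}(y)$ be the proportion of $(M_1,M_2)\in G(P(y))$ for which there is no $\ell\le y$ such that both $M_i \bmod \ell$ have eigenvalue $1$. For admissible pairs, the absolutely convergent inclusion-exclusion series of \cite[Section 3]{HLMW} gives
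\[
\Cco=\lim_{y\to\infty}C_{E_1,E_2}(y).
\]
Among matrices in $\GL_2(\F_\ell)$ of determinant $u$, the proportion with eigenvalue $1$ is
\[
w_\ell(u)=\frac{\ell}{\ell^2-1}\quad\text{if }u=1,\qquad w_\ell(u)=\frac1{\ell-1}\quad\text{if }u\ne1;
\]
see \cite[Section 4]{HLMW}. The factor at $\ell$ of $\Cgen$ is the mean of $1-w_\ell(u)^2$ over $u\in\F_\ell^\times$. At $\ell=2$ it equals $5/9$. Since $w_\ell\ll1/\ell$, we have
\begin{equation}\label{E:tailconst}
0\le C_{E_1,E_2}(y)-\Cco\ll1/y\qquad\text{if }G(\ell)=\Delta(\F_\ell)\text{ for all }\ell>y .
\end{equation}

\subsection{Integral Points}

We need three uniform estimates.
\begin{enumerate}
\item[(I1)] If $A,B,C$ are nonzero integers of absolute value at most $X$, then $Au^2+Bv^2=C$ has $O(X^\eps)$ integer solutions with $|u|,|v|\le X$; see \cite[Theorem 3]{HB}.
\item[(I2)] An absolutely irreducible plane curve of degree $d\geq2$ has $O_{d,\eps}(X^{1/d+\eps})$ integral points in a square of side $X$ \cite{BP}.
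\item[(I3)] There are $O((MX)^\eps)$ positive integers $u\le X$ all of whose prime factors divide $M$. This follows from Rankin's trick.
\end{enumerate}

\subsection{Primes in Number Fields}

Write $d_K$ for the absolute value of the discriminant of a number field $K$. The standard bound for the different gives \cite[\S1]{Serre81}
\begin{equation}\label{E:disc}
\log d_K\le[K:\Q]\sum_{p\mid d_K}\log\big(p[K:\Q]\big).
\end{equation}
Under GRH, the number of primes of $K$ of norm at most $x$ is \cite[Th\'eor\`eme 4]{Serre81}
\begin{equation}\label{E:GRH}
\Li(x)+O\big(x^{1/2}(\log d_K+[K:\Q]\log x)\big).
\end{equation}
The next two results are unconditional.

\begin{theorem}[Lemke Oliver--Smith, {\cite[Theorem 1.9]{LOS}}]\label{T:LOS}
For $d\ge2$ and $\eps>0$ there is $c>0$ with the following property. For $X\geq 3$, all but $O_{d,\eps}(X^\eps)$ of the Galois number fields $K\ne\Q$ with $[K:\Q]\le d$ and $d_K\le X$ satisfy
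\[
\Big|\sum_{p\le x,\ p\nmid d_K}\chi(\Frob_p)\Big|\le\frac{x}{\log x}\exp\big(-c\sqrt{\log x}\big)
\]
for every faithful irreducible character $\chi$ of $\Gal(K/\Q)$ and every $x\ge(\log X)^{1/c}$.
\end{theorem}

\begin{theorem}[Thorner--Zaman, {\cite[Theorem 1.1]{TZ}}]\label{T:TZ}
There is an absolute constant $c$ with the following property. Let $K'/K$ be a nontrivial abelian extension of number fields, let $n=[K:\Q]$, and let $\mathcal C$ be the largest norm of the conductor of a character of $\Gal(K'/K)$. If $\log x\ge c\log(2d_K\mathcal Cn^n)$, then $O(\Li(x)/[K':K])$ primes of $K$ of norm at most $x$ split completely in $K'$.
\end{theorem}

\section{Coprimality Constant for Regular Pairs}\label{S:Constant}

In this section, we evaluate $\Cco$ by averaging quadratic characters, in the manner of Lenstra, Moree, and Stevenhagen \cite{LMS}. Let $\Gamma_i$ be the image of $\rho_{E_i,2}$, and let $\Gamma_i'$ be its commutator subgroup. If $\Delta_i$ is not a square, then $\Gamma_i$ has order $2$ or $6$, according as $E_i$ has a rational point of order $2$ or not.

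\begin{definition}
An admissible pair is \emph{regular} if neither $\Delta_1$ nor $\Delta_2$ is a square and, for every $y\ge3$, the group $G(P(y))$ contains
\begin{equation}\label{E:regular}
\Gamma_1'\times\Gamma_2'\times\prod_{3\le\ell\le y}\SL_2(\F_\ell)^2 .
\end{equation}
\end{definition}

\begin{proposition}\label{P:formula}
Let $(E_1,E_2)$ be regular. If neither curve has a rational point of order $2$, then \eqref{E:formula} holds. If $E_1$ has such a point and $E_2$ does not, then
\[
\Cco=\tfrac35\,\Cgen\,(1+h(D_2)).
\]
\end{proposition}

\begin{proof}
Let $\epsilon_D$ be the character of $\Gal(\Qbar/\Q)$ attached to $\Q(\sqrt D)$, and let $\chi_\ell$ be the mod $\ell$ cyclotomic character. Let $u_i(\sigma)$ be the proportion of elements with eigenvalue $1$ in the coset $\rho_{E_i,2}(\sigma)\Gamma_i'$. If $|\Gamma_i|=2$, then $u_i=1$. If $|\Gamma_i|=6$, this proportion is $1/3$ on the even coset and $1$ on the odd coset, so $u_i=(2-\epsilon_{D_i})/3$.

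On a coset of \eqref{E:regular}, the components are independent. Hence
\[
C_{E_1,E_2}(y)=\int(1-u_1u_2)\,\Pi_y,\qquad \Pi_y\coloneqq\prod_{3\le\ell\le y}\big(1-w_\ell(\chi_\ell)^2\big),
\]
where the integral is against the Haar probability measure on $\Gal(\Qbar/\Q)$. We have $\int\Pi_y\to\frac95\Cgen$.

The cyclotomic character maps onto $\widehat\Z^\times$, and $\epsilon_D$ factors through it. If $D\not\equiv1\pmod4$, then $\epsilon_D$ has a nontrivial component at $2$, so $\int\epsilon_D\Pi_y=0$. Otherwise $\epsilon_D=\prod_{\ell\mid D}\left(\frac{\chi_\ell}{\ell}\right)$, and
\[
\frac1{\ell-1}\sum_{u\in\F_\ell^\times}\left(\frac u\ell\right)\big(1-w_\ell(u)^2\big)=\frac1{\ell-1}\left(\frac1{(\ell-1)^2}-\frac{\ell^2}{(\ell^2-1)^2}\right)=\frac{2\ell+1}{(\ell-1)^3(\ell+1)^2}.
\]
Dividing by the factor of $\Cgen$ at $\ell$ gives the factor of $h$ at $\ell$. In both cases, therefore, $\int\epsilon_D\Pi_y\to\frac95\Cgen h(D)$. It remains to note that in the two cases of the proposition, $1-u_1u_2$ equals
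\[
\tfrac59+\tfrac29\epsilon_{D_1}+\tfrac29\epsilon_{D_2}-\tfrac19\epsilon_{D_3}\qquad\text{and}\qquad\tfrac13+\tfrac13\epsilon_{D_2},
\]
respectively.
\end{proof}

For odd $\ell$, the commutator subgroup of $\Delta(\F_\ell)$ is $\SL_2(\F_\ell)^2$. Indeed, all transvections are commutators of an element of $\GL_2(\F_\ell)$ with an element of $\SL_2(\F_\ell)$, since a transvection is conjugate to its square. We use this in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{T:Serre}]
The adelic image lies in the kernels of the two characters
\[
(M_1,M_2)\mapsto\operatorname{sgn}(M_i\bmod2)\,\epsilon_{D_i}(\det M_i),\qquad i=1,2,
\]
of $\Delta(\widehat\Z)$, where $\epsilon_{D_i}$ is viewed as a character of $\widehat\Z^\times$. These are distinct and nontrivial on $\SL_2(\widehat\Z)^2$, so their common kernel has index $4$ and equals the image. Thus the image contains the commutator subgroup of $\Delta(\widehat\Z)$. Both curves are Serre curves, so $\Gamma_1=\Gamma_2=S_3$. The pair is therefore regular, and Proposition~\ref{P:formula} gives \eqref{E:formula}.

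We have $D_1,D_2\neq1$, and $D_1\ne D_2$ by \cite[Lemma 19]{HLMW}, so $D_3\ne1$. Now $h(-3)=7/103$, $h(5)=11/2171$, and $0\le h(D)\le1/897$ for $D\notin\{1,-3,5\}$. The lower bound follows from $h(D_3)\le7/103$. If $\{D_1,D_2\}=\{-3,5\}$, then \eqref{E:formula} gives equality in the upper bound. Otherwise $\Cco/\Cgen\le1+\frac25(\frac7{103}+\frac1{897})$, which is smaller.
\end{proof}

\begin{proposition}\label{P:criterion}
An admissible pair is regular if the following conditions hold.
\begin{enumerate}
\item Both $\rho_{E_i,3}$ are surjective, and $G(\ell)=\Delta(\F_\ell)$ for all $\ell\ge5$.
\item None of $D_1,D_2,D_3$ lies in $\{1,-3\}$.
\item Neither $\Delta_1\Delta_2$ nor $\Delta_1/\Delta_2$ is a cube.
\end{enumerate}
\end{proposition}

\begin{proof}
Every nontrivial quotient of $\Gamma_i$ or of $\Gamma_1\times\Gamma_2$ has a quotient of order $2$. The unique quadratic subfields of $\Q(E_1[2])$ and $\Q(E_2[2])$ are distinct by (2), so $G(2)=\Gamma_1\times\Gamma_2$.

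Suppose that $\Q(E_1[3])\cap\Q(E_2[3])$ is larger than $\Q(\zeta_3)$. Every proper normal subgroup of $\SL_2(\F_3)$ lies in its unique subgroup of index $3$, whose fixed field in $\Q(E_i[3])$ is $\Q(\zeta_3,\Delta_i^{1/3})$. These two fields then lie in the intersection, and so they coincide. By Kummer theory, $\Delta_1\Delta_2^{\pm1}$ is a cube in $\Q(\zeta_3)$ for some choice of sign, and hence in $\Q$. This contradicts (3), so $G(3)=\Delta(\F_3)$.

The only quadratic subfield of $\Q(E_1[3],E_2[3])$ is now $\Q(\sqrt{-3})$. By (2), it does not lie in $\Q(E_1[2],E_2[2])$. Hence $G(6)=\Gamma_1\times\Gamma_2\times\Delta(\F_3)$.

Let $G=G(P(y))$ and $S=\prod_{5\le\ell\le y}\SL_2(\F_\ell)^2$. The last term of the derived series of $G$ has trivial components at $2$ and $3$, and it surjects onto each factor $\SL_2(\F_\ell)^2$ of $S$. Factors at different primes have no common simple quotient, so this term equals $S$ by Goursat's lemma. Thus $[G,G]$ contains $S$, lies in $[G(6),G(6)]\times S$, and surjects onto $[G(6),G(6)]$. It therefore equals \eqref{E:regular}.
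\end{proof}

\section{Counting Curves}\label{S:Counting}

Our aim in this section is to bound the number of pairs that fail the conditions of Proposition~\ref{P:criterion}. M\"obius inversion gives $|\cF(T)|=4T^5/\zeta(10)+O(T^3)$. We write $H$ for the usual multiplicative height on $\mathbb P^1(\Q)$.

\begin{lemma}\label{L:twists}
For $j\ne0,1728$, there are $O(TH(j)^{-1/6})$ curves in $\cF(T)$ with invariant $j$, and there are none unless $H(j)\ll T^6$. There are $O(T^5)$ pairs of non-CM curves in $\cF(T)$ with equal $j$-invariants. The family $\cF(T)$ contains $O(T^3)$ CM curves, and $O(T)$ curves that are $\Qbar$-isogenous to a given non-CM curve. In particular, $|\cE(T)\setminus\cE^*(T)|\ll T^8$.
\end{lemma}

\begin{proof}
The integer pairs $(a,b)$ with invariant $j\neq0,1728$ are the pairs $(d^2a_0,d^3b_0)$ with $d\in\Z\setminus\{0\}$, for one pair $(a_0,b_0)$. Put $H_0=\max(|a_0|^3,b_0^2)$. Then $H_0\gg H(j)$ and $|d|\le TH_0^{-1/6}$. This proves the first claim. Summing $T^2H_0^{-1/3}$ over all $(a_0,b_0)$ with $H_0\le T^6$ proves the second. The invariants $0$ and $1728$ account for $O(T^3)$ and $O(T^2)$ curves, and there are eleven other rational CM invariants. By (G4), a non-CM curve is $\Qbar$-isogenous to curves with $O(1)$ rational invariants.
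\end{proof}

The next count is due to Grant \cite{Grant}. We include a proof for convenience.

\begin{lemma}\label{L:twotorsion}
There are $VT^3/\zeta(6)+O(T^2)$ non-CM curves in $\cF(T)$ with a rational point of order $2$.
\end{lemma}

\begin{proof}
Such a curve has $b=-r^3-ar$ for some $r\in\Z$. Cubics with three integer roots contribute $O(T^2)$, as do CM curves. So we may count pairs $(r,a)$ with $|a|\le T^2$ and $|r^3+ar|\le T^3$. The area of this region is $T^3$ times
\[
2\left(2\alpha+\int_\alpha^\beta\Big(1+\frac1r-r^2\Big)\,dr\right)=V,
\]
and the region contains $VT^3+O(T^2)$ lattice points. The conditions $q^4\mid a$, $q^6\mid b$ are equivalent to $q^4\mid a$, $q^2\mid r$. M\"obius inversion completes the proof.
\end{proof}

\begin{lemma}\label{L:disc}
Fix $A>0$, and let $M\le T^A$ be a positive integer. The following bounds are uniform in $D$, $M$, and $\ell$.
\begin{enumerate}
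\item There are $O(T^{2+\eps})$ non-CM curves in $\cF(T)$ whose discriminant has a given squarefree part $D$.
\item There are $O(T^{2+\eps})$ non-CM curves in $\cF(T)$ whose discriminant is a cube.
\item There are $O(T^{7+\eps})$ pairs in $\cE(T)$ for which $\Delta_1\Delta_2$ or $\Delta_1/\Delta_2$ is a cube.
\item There are $O(T^{4+\eps})$ curves $E\in\cF(T)$ such that every prime $q\parallel n_E$ divides $M$.
\item For $\ell\ge5$, there are $O(T^{13/5+\eps})$ non-CM curves $E\in\cF(T)$ such that $\ell\mid v_q(j(E))$ for every $q\nmid M$ with $v_q(j(E))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $27b^2+Ds^2=-4a^3$ for some $s\in\Z$. Apply (I1) for each $a\ne0$.

(2) Here $n_E=4(a+u)^3$ for an integer $u\ll T^2$, and $u\ne0$ because $b\ne0$. The equation becomes $27b^2-3u(2a+u)^2=u^3$. Apply (I1) for each $u$.

(3) By (I2), each value of $n_E$ is taken by $O(T^{1+\eps})$ curves. For a positive cubefree integer $c$, let $N_c$ be the number of curves with $\Delta_E=cs^3$ for some $s\in\Z$. Then $N_c\ll T^{3+\eps}c^{-1/3}$. By the Cauchy--Schwarz inequality, the number of pairs is at most
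\[
2\sum_cN_c^2\ll\sum_{c\le T^3}T^{6+2\eps}c^{-2/3}+T^{2+\eps}\sum_{c>T^3}N_c\ll T^{7+2\eps}.
\]

(4) Up to sign, $n_E$ is a divisor of $M$ times a powerful number. This leaves $O(T^{3+\eps})$ values of $n_E$, each taken $O(T^{1+\eps})$ times.

(5) The denominator of $j(E)$ has the form $uw^\ell$, where every prime factor of $u$ divides $M$. Hence
\[
27b^2+4a^3=\pm guw^\ell,\qquad g\mid6912a^3 .
\]
By the divisor bound and (I3), there are $O(T^{2+\eps})$ choices for $(a,g,u)$ and the sign. For each choice, the equation defines an absolutely irreducible curve of degree $\ell$ in $(b,w)$. If $\ell\in\{5,7\}$, then (I2) gives $O(T^{3/5+\eps})$ solutions. If $\ell\ge11$, then $w\ll T^{6/11}$, and $w$ determines $b$ up to sign.
\end{proof}

\begin{proposition}\label{P:images}
The following bounds hold.
\begin{enumerate}
\item There are $O(T^{13/5+\eps})$ non-CM curves $E\in\cF(T)$ such that $\rho_{E,\ell}$ is not surjective for some odd $\ell$.
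\item Uniformly in $E_1\in\cF(T)$, there are $O(T^{13/5+\eps})$ curves $E_2$ with $(E_1,E_2)\in\cE^*(T)$ such that, for some $\ell\ge5$, both $\rho_{E_i,\ell}$ are surjective but $G(\ell)\ne\Delta(\F_\ell)$.
\end{enumerate}
\end{proposition}

Grant \cite{Grant} obtains sharper estimates for single curves. The direct argument below suffices for our purposes and also handles pairs.

\begin{proof}
By (G5), only $O(T^\eps)$ primes $\ell$ occur, so it is enough to give a uniform bound for each.

(1) By (G1), a proper image is reducible or has order prime to $\ell$. In the second case, if $\ell=3$, then $\Delta_E$ is a cube by (G2), and Lemma~\ref{L:disc}(2) applies. If $\ell\ge5$, then (G3) shows that Lemma~\ref{L:disc}(5) applies with $M=\ell$.

Suppose the image is reducible. If $\ell=3$, then the $3$-division polynomial has a root $z/3$ with $z\in\Z$, that is,
\[
z^4+18az^2+108bz-27a^2=0 .
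\]
Thus $z\mid27a^2\neq0$, and $(a,z)$ determines $b$. This gives $O(T^{2+\eps})$ curves. If $\ell\in\{5,7,13\}$, then $j(E)=J_\ell(s)$ for some $s\in\mathbb P^1(\Q)$, where the rational function $J_\ell\colon X_0(\ell)\to X(1)$ has degree $\ell+1\ge6$. Hence $H(j(E))\gg H(s)^6$, and Lemma~\ref{L:twists} bounds the number of curves by $\sum_{H(s)\ll T}T/H(s)\ll T^2$. The remaining $\ell$ contribute $O(T)$ curves by (G4).

(2) Suppose that some $q\nmid6\ell n_{E_1}$ has $v_q(j(E_2))<0$ and $\ell\nmid v_q(j(E_2))$. By (G3), the inertia group at $q$ contains an element that is trivial on $E_1[\ell]$ and a transvection on $E_2[\ell]$. Its conjugates generate $1\times\SL_2(\F_\ell)$, which forces $G(\ell)=\Delta(\F_\ell)$. So no such $q$ exists, and Lemma~\ref{L:disc}(5) applies with $M=6\ell|n_{E_1}|$.
\end{proof}

\section{Average Constants and Moments}\label{S:Moments}

\begin{proof}[Proof of Theorem~\ref{T:moments}]
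We first count the admissible pairs that are not regular. Condition (1) of Proposition~\ref{P:criterion} fails for $O(T^{38/5+\eps})$ pairs, by Proposition~\ref{P:images}. Once $E_1$ is given, $D_3$ determines $D_2$. Hence Lemma~\ref{L:disc}(1) shows that, for each $i\in\{1,2,3\}$ and uniformly in $D$,
\begin{equation}\label{E:Di}
\#\{(E_1,E_2)\in\cE^*(T):D_i=D\}\ll T^{7+\eps}.
\end{equation}
So condition (2) fails for $O(T^{7+\eps})$ pairs, and the same is true of condition (3) by Lemma~\ref{L:disc}(3). Thus all but $O(T^{38/5+\eps})$ admissible pairs are regular.

Since $0\le h(D)\le D^{-2}$, the bound \eqref{E:Di} also gives
\[
\sum_{(E_1,E_2)\in\cE^*(T)}\big(h(D_1)+h(D_2)+h(D_3)\big)\ll T^{7+\eps}.
\]
By Lemmas~\ref{L:twists} and~\ref{L:twotorsion}, there are $O(T^6)$ admissible pairs in which both curves have a rational point of order $2$. The number in which exactly one curve has such a point is
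\[
N(T)=2\cdot\frac{VT^3}{\zeta(6)}\cdot\frac{4T^5}{\zeta(10)}+O(T^7).
\]
Proposition~\ref{P:formula} and the Lipschitz condition now yield
\[
\sum_{(E_1,E_2)\in\cE^*(T)}\big(\phi(\Cco)-\phi(\Cgen)\big)=N(T)\Big(\phi\big(\tfrac35\Cgen\big)-\phi(\Cgen)\Big)+O(T^{38/5+\eps}).
\]
Dividing by $|\cE^*(T)|=16T^{10}/\zeta(10)^2+O(T^8)$ proves the last assertion of the theorem. The first is the case $\phi(u)=|u-\Cgen|^t$. The inadmissible pairs add $O(T^8)$ terms in $[0,1]$ to the sum in \eqref{E:old}, so the left-hand side of \eqref{E:old} has exact order $T^{-2}$.
\end{proof}

\section{Large Common Prime Factors}\label{S:Large}

From now on, $T=x^\theta$ with $\theta$ fixed, and $x$ is large. Let $\cF^*$ be the set of non-CM curves in $\cF(T)$, and let $\mathcal P$ be the set of primes in $(\sqrt x,x]$. For $p\in\mathcal P$, define
\[
\delta_p(\ell)\coloneqq\frac{\#\{E\in\cF^*:p\nmid n_E,\ \ell\mid\#E(\F_p)\}}{|\cF(T)|}.
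\]
We bound this proportion first for large $\ell$ and then for intermediate $\ell$.

\subsection{Enlarging the Family by Isogenies}

\begin{proposition}\label{P:large}
Fix $0<\lambda\le1/6$ with $5\theta+3\lambda/2>1$. Then there is $\eta>0$ such that
\[
\sum_{p\in\mathcal P}\ \max_{\ell>x^\lambda}\delta_p(\ell)\ll x^{1-\eta}.
\]
\end{proposition}

\begin{proof}
Choose $\rho>0$ with $2\rho<\lambda$ and $5\theta+\lambda+\rho>1$. Note that $\rho<1/12$ and $T^5>x^{3/4}$. Put $R=x^\rho$, let $\mathcal Q$ be the set of primes in $(R,2R]$, and let $Q=|\mathcal Q|\asymp R/\log R$. We use repeatedly that elliptic curves over $\F_p$ with a given trace have $O(p^{1/2+\eps})$ $j$-invariants, by Deuring's class number formula \cite[\S1]{Lenstra}.

\smallskip\noindent\emph{Step 1: Coincidences modulo $p$.}
Let $M_0(p)$ be the number of pairs $E,E'\in\cF^*$ with good reduction at $p$ and $j(E)\equiv j(E')\pmod p$. If $j(E)\ne j(E')$, the numerator of the difference has $O(1)$ prime factors in $\mathcal P$. So Lemma~\ref{L:twists} gives
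\begin{equation}\label{E:M0}
\sum_{p\in\mathcal P}M_0(p)\ll xT^5+T^{10}.
\end{equation}

Let $M(p)$ be the number of quadruples $(E,q,E',q')\in(\cF^*\times\mathcal Q)^2$ such that both curves have good reduction at $p$, and some curve over $\overline\F_p$ is $q$-isogenous to the reduction of $E$ and $q'$-isogenous to that of $E'$. The composite isogeny of degree $qq'$ is cyclic, unless $q=q'$ and $j(E)\equiv j(E')\pmod p$. In the cyclic case,
\[
\Phi_{qq'}(j(E),j(E'))\equiv0\pmod p,
\]
where $\Phi_n$ is the classical modular polynomial. The rational number on the left is nonzero by (G4), since $qq'>163$. The polynomial $\Phi_{qq'}$ has degree $O(R^2)$, and its coefficients are at most $\exp(O(R^2\log R))$ in absolute value \cite{Cohen}. Hence the numerator of this number is at most $\exp(O(R^2\log x))$ in absolute value, and it has $O(R^2)$ prime factors in $\mathcal P$. Together with \eqref{E:M0}, this gives
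\begin{equation}\label{E:M}
\sum_{p\in\mathcal P}M(p)\ll T^{10}Q^2R^2+xT^5Q .
\end{equation}

\smallskip\noindent\emph{Step 2: Reductions with few isogenies.}
Call an integer $\nu\in[-4x,-1]$ \emph{poor} if $\left(\frac\nu q\right)=1$ for fewer than $Q/4$ primes $q\in\mathcal Q$. Only $O(1)$ primes of $\mathcal Q$ divide $\nu$, so a poor $\nu$ satisfies $\sum_{q\in\mathcal Q}\left(\frac\nu q\right)\le-Q/3$. Let $k$ be the integer with $x^{1/2}\le R^k<x^{1/2}R$. We have
\[
\sum_{|\nu|\le4x}\Bigg(\sum_{q\in\mathcal Q}\left(\frac\nu q\right)\Bigg)^{2k}\ll xQ^k+Q^{2k}R^k\log x .
\]
Indeed, $O(Q^k)$ tuples $(q_1,\dots,q_{2k})$ have square product, and the P\'olya--Vinogradov inequality applies to the others. It follows that there are $O(x^{1/2+\rho+\eps})$ poor integers, which is $O(x^{3/5})$.

Call an elliptic curve over $\F_p$ of trace $\tau$ poor if $\tau^2-4p$ is poor, and let $J_p$ be the set of $j$-invariants of such curves. Each $\nu$ comes from $O(x^{1/2})$ pairs $(\tau,p)$, so $\sum_{p\in\mathcal P}|J_p|\ll x^{8/5+\eps}$. By the Cauchy--Schwarz inequality, at most $(|J_p|M_0(p))^{1/2}$ curves of $\cF^*$ have poor reduction at $p$. By a second application and \eqref{E:M0}, these curves contribute
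\[
\ll T^{-5}\big(x^{8/5+\eps}(xT^5+T^{10})\big)^{1/2}\ll x^{19/20}
\]
to the sum in the proposition.

\smallskip\noindent\emph{Step 3: The remaining reductions.}
Let $\ell>x^\lambda$. Let $U_{p,\ell}$ be the set of curves counted by $\delta_p(\ell)$ whose reduction is not poor. Let $J_{p,\ell}$ be the set of $j$-invariants of curves over $\F_p$ whose order is divisible by $\ell$. The traces of these curves are congruent to $p+1$ modulo $\ell$, so
\[
|J_{p,\ell}|\ll(x^{1/2}/\ell+1)\,x^{1/2+\eps}\ll x^{1-\lambda+\eps}.
\]
For $E\in U_{p,\ell}$, there are at least $Q/4$ primes $q\in\mathcal Q$ for which Frobenius has two distinct eigenvalues in $\F_q$ on $E[q]$. For each such $q$, choose a curve that is $q$-isogenous over $\F_p$ to the reduction of $E$. It has the same number of points, so its $j$-invariant lies in $J_{p,\ell}$. We have thus mapped at least $|U_{p,\ell}|Q/4$ pairs $(E,q)$ into $J_{p,\ell}$, and any two pairs with the same image are counted by $M(p)$. Therefore
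\[
\big(|U_{p,\ell}|Q/4\big)^2\le|J_{p,\ell}|\,M(p).
\]
By \eqref{E:M},
\[
\sum_{p\in\mathcal P}\max_{\ell>x^\lambda}\left(\frac{|U_{p,\ell}|}{T^5}\right)^2\ll x^{1-\lambda+\eps}\left(R^2+\frac{x}{QT^5}\right)\ll x^{1+2\eps}\big(x^{2\rho-\lambda}+x^{1-5\theta-\lambda-\rho}\big).
\]
Both exponents in the last parenthesis are negative. A final application of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Intermediate Primes}

\begin{proposition}\label{P:medium}
If $\theta>7/38$, then there is $\eta>0$ such that $\delta_p(\ell)\ll1/\ell+x^{-\eta}$ for all $p\in\mathcal P$ and $5\le\ell\le x^{1/19}$.
\end{proposition}

\begin{proof}
Curves with $p\mid a$ contribute $O(1/p+T^{-2})$. Fix $a$ with $p\nmid a$, and regard $y^2=x^3+ax+b$ as a family over the $b$-line over $\F_p$, with the two singular fibers removed. Its points of order $\ell$ form a finite \'etale cover $Y$ of degree $\ell^2-1$.

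By Igusa's theorem \cite{Igusa}, the geometric mod $\ell$ monodromy of the generic elliptic curve over the $j$-line, taken modulo $\pm1$, is $\SL_2(\F_\ell)/\{\pm1\}$. This group is simple and the $b$-line has degree $2$ over the $j$-line, so the same holds over the $b$-line. No proper subgroup of $\SL_2(\F_\ell)$ surjects onto this quotient. Hence $Y$ is geometrically irreducible.

Since $\ell^2<p$, the cover is tame, and the poles of $b$ have orders prime to $p$. There are at most three branch points, so the smooth completion of $Y$ has genus $O(\ell^2)$. The Weil bounds for points and for exponential sums on a curve \cite{Bombieri} give
\[
\#Y(\F_p)=p+O(\ell^2\sqrt p),\qquad\sum_{P\in Y(\F_p)}e^{2\pi i\,r\,b(P)/p}\ll\ell^2\sqrt p\quad(p\nmid r).
\]
Here $\ell^2<\sqrt p$. Completing the sum over $|b|\le T^3$, we find that there are $O(T^3+\ell^2\sqrt p\log p)$ pairs $(b,P)$ with $P\in Y(\F_p)$ above $b\bmod p$. Each $b$ for which $\ell$ divides the group order accounts for at least $\ell-1$ of them. Summing over $a$, we obtain
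\[
\delta_p(\ell)\ll\frac1\ell+\frac{\ell\sqrt p\log p}{T^3}+\frac1p+\frac1{T^2}.
\]
The proposition follows because $1/19+1/2=21/38<3\theta$.
\end{proof}

When one curve is fixed, we also need the following estimate.

\begin{lemma}\label{L:fixed}
Fix a non-CM curve $E/\Q$ and $y\ge5$ such that $\rho_{E,\ell}$ is surjective for all $\ell>y$. Then
\[
\limsup_{x\to\infty}\frac1{\pi(x)}\sum_{\substack{p\le x\\p\nmid N_E}}\ \sum_{\substack{\ell>y\\ \ell\mid\#E(\F_p)}}\frac1\ell\ll\frac1y,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $z=\log x/(\log\log x)^3$. Since $\#E(\F_p)$ has $o(\log x)$ prime factors, the primes $\ell>z$ contribute at most $\sum_{z<\ell\le\log x}1/\ell+o(1)=o(1)$ to the inner sum.

Let $y<\ell\le z$, and let $P$ be a point of order $\ell$. Put $K'=\Q(P)$, and let $K$ be the field of definition of $\langle P\rangle$. Then $[K:\Q]=\ell+1$, and $K'/K$ is cyclic of degree $\ell-1$. By \eqref{E:disc}, we have $\log d_K\ll_E\ell\log\ell$ and $\log d_{K'}\ll_E\ell^2\log\ell$. The $\varphi(\ell-1)$ faithful characters of $\Gal(K'/K)$ all have the largest conductor. So the conductor-discriminant formula gives
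\[
\log\mathcal C\le\frac{\log d_{K'}}{\varphi(\ell-1)}\ll_E\ell(\log\ell)^2=o(\log x),
\]
and Theorem~\ref{T:TZ} applies for large $x$. If $p\nmid\ell N_E$ and $\ell\mid\#E(\F_p)$, then $K'$ has a prime of degree one above $p$. The prime of $K$ below it has norm $p$ and splits completely in $K'$. Hence there are $O(\pi(x)/\ell)$ such primes $p\le x$. Summing over $\ell$ with weight $1/\ell$ proves the lemma.
\end{proof}

\section{The Coprimality Conjecture for Almost All Pairs}\label{S:AlmostAll}

It remains to treat the small primes $\ell$. The division fields have discriminants as large as a power of $x$, so we use Theorem~\ref{T:LOS}. To apply it, we must show that an exceptional field lies in few division fields.

Call a Galois number field $K\neq\Q$ \emph{good} if every faithful irreducible character $\chi$ of $\Gal(K/\Q)$ satisfies
\[
\Big|\sum_{p\le x,\ p\nmid d_K}\chi(\Frob_p)\Big|\le\frac{x}{(\log x)^2}.
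\]

\begin{lemma}\label{L:good}
Fix a squarefree integer $m$ and $A>0$. Let $k$ be a Galois number field with $\zeta_m\in k$, $[k:\Q]\le A$, and $d_k\le T^A$. For all but $O(T^{9/2})$ curves $E\in\cF(T)$, every Galois number field $K\subseteq k(E[m])$ with $K\not\subseteq k$ is good. The implied constant is independent of $k$.
\end{lemma}

\begin{proof}
The fields $K$ in question have bounded degree, and $d_K\le T^{O(1)}$ by \eqref{E:disc}. By Theorem~\ref{T:LOS}, only $O(T^{1/4})$ of them are not good. By Section~\ref{S:Counting}, after discarding $O(T^3)$ curves we may assume that every $\rho_{E,\ell}$ is surjective. (For $\ell=2$, a proper image forces a rational point of order $2$ or a square discriminant.)

Fix a field $K\not\subseteq k$ that is not good, and suppose that $K\subseteq k(E[m])$. Let $q\parallel n_E$ with $q\nmid6md_k$. By (G3), the inertia group at $q$ in $\Gal(k(E[m])/\Q)$ is generated by an element that is trivial on $k$ and is a transvection on $E[\ell]$ for each $\ell\mid m$. A suitable power of it is a transvection at any one chosen $\ell$ and is trivial at the others. By (G1), the normal closure of the inertia group is therefore $\prod_{\ell\mid m}\SL_2(\F_\ell)$, acting trivially on $k$. This is all of $\Gal(k(E[m])/k)$, because $\zeta_m\in k$. Since $K\not\subseteq k$, the prime $q$ ramifies in $K$.

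Thus every $q\parallel n_E$ divides $6md_kd_K$. By Lemma~\ref{L:disc}(4), this leaves $O(T^{4+\eps})$ curves for each $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:almostall}]
We treat both parts together. In part (2), we have $E_1\in\cF(T)$ once $x$ is large. All terms lie in $[0,1]$, so it suffices to take $t=1$, and we may discard a proportion $o(1)$ of the pairs.

Fix $y\ge5$. In part (2), take $y$ so large that $\rho_{E_1,\ell}$ is surjective for all $\ell>y$. By Proposition~\ref{P:images}, we may assume that $G(\ell)=\Delta(\F_\ell)$ for all $\ell>y$, so that \eqref{E:tailconst} holds. Let $\pi_y(x)$ count the primes $p\le x$ of good reduction for which $\gcd(\#E_1(\F_p),\#E_2(\F_p))$ has no prime factor $\ell\le y$.

\smallskip\noindent\emph{Small primes.}
Put $m=P(y)$. Let $k_0=\Q(\zeta_m)$ in part (1), and $k_0=\Q(E_1[m])$ in part (2). Apply Lemma~\ref{L:good} to $E_2$ with $k=\Q(E_1[m])$. In part (1), also apply it to $E_1$ with $k=k_0$. We may then assume that every Galois subfield of $\Q(E_1[m],E_2[m])$ is good or lies in the fixed field $k_0$.

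Apart from $O(\log x)$ primes, the condition defining $\pi_y(x)$ is detected by a class function on $G(m)$ with values in $\{0,1\}$ and mean $C_{E_1,E_2}(y)$. Expand it into irreducible characters; there are $O_y(1)$ of them, and the coefficients have absolute value at most $1$. Each nontrivial one is a faithful character of the Galois group of a subfield. Its sum over $p\le x$ is $o(\pi(x))$, either because that subfield is good or by the Chebotarev density theorem for $k_0$. Hence, uniformly over the remaining pairs,
\begin{equation}\label{E:small}
\pi_y(x)=\big(C_{E_1,E_2}(y)+o(1)\big)\pi(x).
\end{equation}

Now $0\le\pi_y(x)-\pico(x)\le\sqrt x+W_1+W_2$. Here $W_1$ and $W_2$ count the primes $p\in\mathcal P$ of good reduction for which the two orders have a common prime factor in $(y,x^\lambda]$ and in $(x^\lambda,\infty)$, respectively. If $\theta>7/38$, we take $\lambda=1/19$. Under GRH with $\theta>3/20$, we take $\lambda$ slightly less than $1/6$. In both cases $5\theta+3\lambda/2>1$.

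\smallskip\noindent\emph{Large primes.}
For any $E_1$ and $p\in\mathcal P$, the integer $\#E_1(\F_p)$ has $O(1)$ prime factors larger than $x^\lambda$. By Proposition~\ref{P:large}, the mean of $W_2$ over $E_2$ is $O(x^{1-\eta})$, uniformly in $E_1$.

\smallskip\noindent\emph{Intermediate primes, unconditionally.}
By Proposition~\ref{P:medium}, the mean of $W_1$ over $E_2$ is
\[
\ll x^{1-\eta}\log x+\sum_{\substack{p\in\mathcal P\\p\nmid N_{E_1}}}\ \sum_{\substack{y<\ell\le x^\lambda\\ \ell\mid\#E_1(\F_p)}}\frac1\ell .
\]
In part (2), this is $\ll(1/y+o(1))\pi(x)$ by Lemma~\ref{L:fixed}. In part (1), the mean of the double sum over $E_1$ is $\sum_p\sum_\ell\delta_p(\ell)/\ell$, and Proposition~\ref{P:medium} gives the same bound.

\smallskip\noindent\emph{Intermediate primes, under GRH.}
Let $y<\ell\le x^\lambda$, and let $K=\Q(P_1,P_2)$ with $P_i\in E_i[\ell]$ nonzero. Since $G(\ell)=\Delta(\F_\ell)$ is transitive on such pairs of points, $[K:\Q]=(\ell^2-1)^2$. By \eqref{E:disc}, $\log d_K\ll\ell^4\log x$. If $p\ne\ell$ is a prime of good reduction and $\ell$ divides both orders, then $\Frob_p$ fixes at least $(\ell-1)^2$ pairs of nonzero points. So $K$ has at least that many primes of norm $p$. By \eqref{E:GRH}, there are $O(\pi(x)/\ell^2+\ell^2x^{1/2}\log x)$ such primes $p\le x$. Summing over $\ell$ gives
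\[
W_1\ll\pi(x)/y+x^{1/2+3\lambda}\log x\ll(1/y+o(1))\pi(x).
\]

Combining these bounds with \eqref{E:tailconst} and \eqref{E:small}, we see that the mean of $|\pico(x)/\pi(x)-\Cco|$ has limit superior $O(1/y)$, with an implied constant independent of $y$. Letting $y\to\infty$ completes the proof.
\end{proof}

\section{A Numerical Example}\label{S:Example}

\begin{example}\label{Ex}
It is verified in \cite[Example 38]{HLMW} that the curves
\[
E_1\colon y^2=x^3+32x+212,\qquad E_2\colon y^2=x^3-12393x+197073
\]
form a Serre pair, with adelic levels $70$ and $210$. We have $n_{E_1}=2^4\cdot5\cdot7^5$ and $n_{E_2}=-3^{13}\cdot5\cdot7^7$. Hence $D_1=-35$, $D_2=105$, and $D_3=-3$.

Each curve has surjective mod $6$ representation. However, $\sqrt{-3}\in\Q(E_1[2],E_2[2])$, so $G(6)\ne\Delta(\Z/6\Z)$. Thus, although the adelic image of a Serre pair is the fiber product of the two adelic images, the analogous statement at finite level in \cite[Proposition 17]{HLMW} can fail. This accounts for the difference between \eqref{E:formula} and the formula given there.

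By Theorem~\ref{T:Serre},
\[
\frac{\Cco}{\Cgen}=\frac{508}{515}+\frac25\cdot\frac{110}{103}\cdot\frac{11}{2171\cdot897}\approx0.98641 ,
\]
which is within $3\cdot10^{-6}$ of our lower bound. This gives $\Cco\approx0.39068$, whereas the formula of \cite{HLMW} gives approximately $0.39606$. The count reported in \cite{HLMW} is
\[
\frac{\pico(10^8)}{\pi(10^8)}=\frac{2250887}{5761455}\approx0.39068 .
\]
\end{example}

\end{document}
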